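\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}
\newcommand{\til}{\mathsf{til}}
\newcommand{\fcov}{\mathsf{fcov}}
\newcommand{\loc}{\mathsf{loc}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}
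\title{Exact tilings from graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hladk\'y, Hu and Piguet showed how to transfer $F$-tilings from a graphon $W$ to $n$-vertex graphs close to it, and determined the $F$-tiling number of the random graph $\G(n,W)$. Both results have an error of $o(n)$. We introduce stable fractional $F$-covers, and for graphons with such a cover we prove a transference theorem whose error is bounded by a constant.

As an application, we obtain a formula for the $F$-tiling number of $\G(n,W)$ that has no error term, and we show that stability is also necessary for this formula. In particular, for every graph $F$ we characterize the graphons $W$ for which $\G(n,W)$ asymptotically almost surely has an $F$-factor. Already for triangles, the characterization involves an obstacle that fractional covers do not detect.
\end{abstract}
\maketitle

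\section{Towards exact tiling results}\label{sec:intro}

Limits of dense graphs \cite{LS,Lov} are designed to ignore changes of $o(n^2)$ edges. Results obtained from them therefore usually come with an error term, and spanning subgraphs, which can be ruled out by a single vertex, seem to be out of their reach. In this paper we investigate how much a graphon nevertheless says about the exact size of a largest tiling.

Fix a graph $F$ on the vertex set $[k]$, where $k\ge2$. An \emph{$F$-tiling} in a graph $G$ is a family of vertex-disjoint copies of $F$, and $\til(F,G)$ is the largest size of such a family. A tiling that covers all the vertices is an \emph{$F$-factor}. Upper bounds on $\til(F,G)$ come from \emph{covers}, by which we mean functions $\cc:V(G)\to[0,1]$ such that every copy $H$ of $F$ has total weight $\cc(H)\ge1$. Indeed, if $\|\cc\|$ is the total weight of $V(G)$, then every $F$-tiling $\cT$ satisfies
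\begin{equation}\label{eq:loss}
\|\cc\|-|\cT|=\sum_{H\in\cT}\bigl(\cc(H)-1\bigr)+\sum_{v\notin V(\cT)}\cc(v)\;,
\end{equation}
and all the terms on the right are nonnegative. We call \eqref{eq:loss} the \emph{loss} of $\cT$. A copy $H$ is \emph{tight} if $\cc(H)=1$. A \emph{piece} is either the vertex set of a tight copy or a single vertex of weight $0$, and a set of vertices \emph{splits} if it can be partitioned into pieces. Thus $\til(F,G)=\|\cc\|$ if and only if $V(G)$ splits. For the constant cover $1/k$, this means that $G$ has an $F$-factor.

Hladk\'y, Hu and Piguet \cite{HHP} defined the $F$-tiling number $\til(F,W)$ of a graphon $W$ and proved that it equals the least size of a fractional $F$-cover of $W$. Their transference theorem states that $n$-vertex graphs converging to $W$ have $F$-tilings of size $n\cdot\til(F,W)-o(n)$. They deduced that, asymptotically almost surely (a.a.s.),
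\begin{equation}\label{eq:HHP}
\til(F,\G(n,W))=n\cdot\til(F,W)+o(n)\;.
\end{equation}

\begin{rem}\label{rem:slow}
The error in \eqref{eq:HHP} cannot be improved without an assumption on $W$. Let $W(x,y)=a(x)a(y)$, where $0<a\le1$. Then $\til(K_2,W)=\frac12$, but a vertex whose type satisfies $a(x)\le\frac1{2n}$ is isolated with probability at least $\frac12$. By choosing $a$ suitably, we can make the expected number of isolated vertices eventually exceed any prescribed function that is $o(n)$.
\end{rem}

The closest exact result that we know of is due to Garbe, Hladk\'y and Piga \cite{GHP}. They proved that $\G(n,W)$ is a.a.s.\ Hamiltonian precisely when $W$ is connected, its points of degree at most $\alpha$ have measure $o(\alpha)$, and it has no ``peninsula'', an obstacle to perfect fractional matchings. This gives $K_2$-factors for even $n$. The degree condition comes from the work of Hladk\'y and Viswanathan \cite{HV} on connectivity; see also \cite{GKP}. Cycle covers of graphs sampled from step graphons were studied by Belabbas, Chen and Ba\c{s}ar \cite{BCB}. For larger tiles, Keevash and Mycroft \cite{KM}, Han \cite{Han} and Lang \cite{Lang} gave sufficient conditions for factors in dense finite graphs and hypergraphs, in terms of the robust absence of space, divisibility and covering obstacles. We use this classification of obstacles. However, a characterization of graphons cannot assume robustness, and it has to allow vertices that lie in very few copies of $F$.

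In this paper we define \emph{stable} covers of a graphon (Definition~\ref{def:stable}), and prove the following for every $F$.
\begin{itemize}
\item If graphs equipped with covers converge to a graphon equipped with a stable cover, then their $F$-tiling numbers are determined, up to an additive constant, by the covers and by the obstacles to covering small sets of vertices (Theorem~\ref{thm:transfer}). In the setting of Corollary~\ref{cor:transfer} there is no error at all.
\item A cover $\cc$ is stable if and only if a.a.s.\ $\til(F,\G(n,W))=\sum_v\cc(X_v)-\rho(\sigma_n)$. Here $X_v$ is the type of the vertex $v$, $\sigma_n$ is a random walk on a finite group associated with $\cc$, and $\rho$ is a fixed function with $\rho(0)=0$ (Theorem~\ref{thm:random}). A central limit theorem follows.
\item Three explicit conditions on an arbitrary graphon $W$ are together necessary and sufficient for $\G(n,W)$ to have an $F$-factor a.a.s.\ (Corollary~\ref{cor:factor}).
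\end{itemize}

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:theory} contains the definitions, two examples and the statement of the transference theorem, which is proved in Section~\ref{sec:proofs}. Random graphs are treated in Section~\ref{sec:random}.

\section{Notation and preliminaries}\label{sec:prelim}

We work on $\Omega=[0,1]$ with the Lebesgue measure $\nu$. Sets and functions are Borel unless we say otherwise, and integrals are taken with respect to powers of $\nu$. If $r\in[k]$ and $\by\in\Omega^{[k]\setminus\{r\}}$, then $x\oplus_r\by\in\Omega^k$ is obtained by inserting $x$ in position $r$. When a graph has vertex set $[n]$, we identify the vertex $v$ with the interval $(\frac{v-1}n,\frac vn]$. In this way sets of vertices become subsets of $\Omega$, functions on vertices become step functions, and the adjacency matrix of $G$ becomes a graphon $W_G$.

\subsection{Weak* convergence}
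By the Banach--Alaoglu theorem, every sequence of functions $\Omega\to[0,1]$ has a subsequence that converges weak* in $L^\infty(\Omega)$. If such functions satisfy $h_{i,n}\to h_i$ weak* for $i\in[\ell]$, then
\begin{equation}\label{eq:tensor}
\int\Phi(\bx)\prod_ih_{i,n}(x_i)\longrightarrow\int\Phi(\bx)\prod_ih_i(x_i)\qquad\text{for all }\Phi\in L^1(\Omega^\ell)\;.
\end{equation}
This is clear when $\Phi$ is the indicator of a box, and these indicators span a dense subspace.

\subsection{Graphons and covers}
A \emph{graphon} is a symmetric function $W:\Omega^2\to[0,1]$. We refer to \cite{Lov} for the cut-norm $\|\cdot\|_\square$ and the cut-distance. Recall from \cite[Chapter~11]{Lov} that convergence in the cut-distance is equivalent to convergence of all homomorphism densities. Recall also that if graphs $G_n$ of growing orders converge to $W$, then their vertices can be numbered so that $\|W_{G_n}-W\|_\square\to0$ \cite[Theorem~11.59]{Lov}.

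For a graph $H$ put $W^{\otimes H}(\bx)=\prod_{ij\in E(H)}W(x_i,x_j)$, and let $\cF=\{\bx\in\Omega^k:W^{\otimes F}(\bx)>0\}$. A \emph{fractional $F$-cover} of $W$, or briefly a \emph{cover}, is a function $\cc:\Omega\to[0,1]$ with $\sum_i\cc(x_i)\ge1$ for almost every $\bx\in\cF$. Its size is $\|\cc\|=\int\cc$. The infimum of the sizes is $\fcov(F,W)$, and a cover of this size is \emph{optimal}. We use the main results of \cite{HHP} in the following form. The reader may take the first sentence as the definition of $\til(F,W)$.

\begin{thm}[{\cite[Theorems 3.16 and 3.4]{HHP}}]\label{thm:HHP}
Every graphon $W$ on an atomless Borel probability space satisfies $\til(F,W)=\fcov(F,W)$. If graphs $G_n$ of growing orders converge to $W$ in the cut-distance, then $\liminf_n\til(F,G_n)/v(G_n)\ge\til(F,W)$.
\end{thm}

The usual proof of the counting lemma gives the following. Consider the integral, over a box, of a product of graphons indexed by the edges of a simple graph. If one factor $U$ is replaced by $U'$, then the integral changes by at most $\|U-U'\|_\square$. We need a rooted version.

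\begin{lem}\label{lem:rooted}
Suppose that $\|W_n-W\|_\square\to0$, that $R$ is a possibly empty independent set in a graph $H$, and that $\Phi_n,\Phi:\Omega^{V(H)}\to[0,1]$ satisfy $\|\Phi_n-\Phi\|_1\to0$. Integrate $\Phi_nW_n^{\otimes H}$ and $\Phi W^{\otimes H}$ over the coordinates outside $R$. The resulting functions $t_n$ and $t$ satisfy $t_n\to t$ in $L^1(\Omega^R)$.
\end{lem}
\begin{proof}
By approximation and linearity, we may assume that $\Phi_n=\Phi$ is the indicator of a box. Gluing two copies of $H$ along $R$ gives a simple graph. Each of $\int t_n^2$, $\int t_nt$ and $\int t^2$ is an integral over the same box of a product indexed by the edges of this graph, with factors $W_n$ or $W$. So they differ by $o(1)$, and $\|t_n-t\|_2\to0$.
\end{proof}

\subsection{Sampling}
The random graph $\G(n,W)$ has vertex set $[n]$. Its vertices receive independent uniform \emph{types} $X_v\in\Omega$, and then each pair $uv$ independently becomes an edge with probability $W(X_u,X_v)$. If $\cc$ is a cover of $W$, then $v\mapsto\cc(X_v)$ is almost surely a cover of $\G(n,W)$. Pieces in $\G(n,W)$ always refer to this cover. The next lemma is standard.

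\begin{lem}\label{lem:sample}
Suppose that $a$ is a function on $\Omega$ with finitely many values. Renumber the vertices of $G\sim\G(n,W)$ so that their types increase, and put $a_n(v)=a(X_v)$. Then $\|W_G-W\|_\square$ and $\nu(a_n\ne a)$ tend to $0$ in probability.
\end{lem}
\begin{proof}
The step function $\xi_n:v\mapsto X_v$ tends to the identity uniformly, in probability. Hence $U(\xi_n,\xi_n)\to U$ for each continuous graphon $U$. Moreover, $\EE\|(W-U)(\xi_n,\xi_n)\|_1\le\|W-U\|_1+1/n$. It follows that $\|W(\xi_n,\xi_n)-W\|_1\to0$ in probability. The same argument applies to the indicators of the level sets of $a$. Finally, given the types, Hoeffding's inequality and a union bound over the $4^n$ pairs of vertex sets show that a.a.s.\ $\|W_G-W(\xi_n,\xi_n)\|_\square=o(1)$.
\end{proof}

\subsection{Absorption}
The following selection argument goes back to R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}.

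\begin{lem}\label{lem:select}
Suppose that $s,D\in\N$, that $0<\beta\le\gamma/(8s^2)$, and that $n$ is large. Consider at most $n^D$ families, each consisting of at least $\gamma n^s$ $s$-tuples of distinct elements of $[n]$. Then their union contains a collection of at most $\beta n$ pairwise disjoint tuples which includes at least $\gamma\beta n/4$ members of each family.
\end{lem}
\begin{proof}
Choose $\lfloor\beta n\rfloor$ independent uniform elements of $[n]^s$. By Chernoff's bound, a.a.s.\ each family is hit at least $\gamma\beta n/2$ times. By Markov's inequality, with probability at least $\frac12$ there are at most $\beta^2s^2n$ intersecting pairs. Delete both tuples of each such pair, and all tuples that belong to no family.
\end{proof}

We also use that every sequence of $|Q|$ elements of a finite abelian group $Q$ has a nonempty subsequence with sum zero. Indeed, two of its $|Q|+1$ partial sums coincide.

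\section{The theory of stable covers}\label{sec:theory}

Throughout this section, $\cc$ is a cover of a graphon $W$. The counterparts of the two kinds of pieces are the sets
\[
\cF_\cc=\Bigl\{\bx\in\cF:\sum_i\cc(x_i)=1\Bigr\}\qquad\text{and}\qquad\Omega_0=\{x\in\Omega:\cc(x)=0\}\;.
\]
For $\cc\equiv1/k$ we have $\cF_\cc=\cF$ and $\Omega_0=\emptyset$.

\subsection{A first guess}
When should $\sum_v\cc(X_v)$ be the right value of $\til(F,\G(n,W))$? Every vertex has to lie in a piece, and there must be no problem with divisibility. In addition, $\cc$ has to be the only optimal cover, since a second one would give a smaller bound with probability about $\frac12$. It is tempting to guess that nothing else is needed.

Proposition~\ref{prop:example} shows that this guess is wrong for triangles. The difference of two covers is a bounded function, and we shall have to exclude unbounded functions as well. We first express the condition about pieces in terms of $W$.

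\subsection{Degrees}
The density of copies of $F$ at a point $x$ does not determine how likely a vertex of type $x$ is to be covered, because the copies may all pass through one small set. We therefore measure how well the copies can be spread, in the spirit of the spread measures of \cite{Tal,FKNP}.

\begin{defn}\label{def:degree}
For $x\in\Omega_0$ put $\deg_\cc(x)=1$. For $x\notin\Omega_0$, let $\deg_\cc(x)$ be the supremum of the numbers $d>0$ with the following property, where $\sup\emptyset=0$. There are $r\in[k]$ and a probability measure $\varphi$ on $\{\by:x\oplus_r\by\in\cF_\cc\}$ such that for every nonempty $I\subset[k]\setminus\{r\}$ and every $A\subset\Omega^I$,
\begin{equation}\label{eq:spread}
\varphi(\by_I\in A)\le d^{-|I|}\int_{\by_I\in A}W^{\otimes F[I\cup\{r\}]}(x,\by_I)\;.
\end{equation}
Here $x$ occupies position $r$. For $\cc\equiv1/k$ we write $\deg_F$ instead of $\deg_\cc$.
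\end{defn}

Note that $\deg_{K_2}(x)=\int_yW(x,y)$ is the usual degree. Level sets of $\deg_\cc$ are measured by outer measure. This causes no difficulty, since Lemma~\ref{lem:degree} replaces $\deg_\cc$ by a comparable Borel function.

\subsection{Introducing stable covers}
Call a function $f:\Omega\to\R$ \emph{feasible} if $f\ge0$ almost everywhere on $\Omega_0$ and $\sum_if(x_i)\ge0$ for almost every $\bx\in\cF_\cc$. A \emph{space barrier} is a nonzero feasible $f\in L^2(\Omega)$ with $\int f\le0$.

\begin{defn}\label{def:stable}
The cover $\cc$ is \emph{stable} if
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\nu(\deg_\cc\le\alpha)=o(\alpha)$ as $\alpha\searrow0$, and
\item\label{S2} there is no space barrier.
\end{enumerate}
The \emph{divisibility group} $\Gamma$ of $\cc$ consists of the functions $g:\Omega\to\R/\Z$, taken modulo null sets, such that $g=0$ almost everywhere on $\Omega_0$ and $\sum_ig(x_i)=0$ for almost every $\bx\in\cF_\cc$.
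\end{defn}

If $\cc'$ is any cover, then $\cc'-\cc$ is feasible. Hence a stable cover is the only optimal cover up to null sets, and $\|\cc\|=\til(F,W)$. For step graphons the converse holds.

\begin{prop}\label{prop:step}
Suppose that $W$ is a step graphon with finitely many steps and that $\cc$ is its only optimal cover. Then $\cc$ is stable.
\end{prop}
\begin{proof}
A cover remains a cover when it is replaced by its essential infimum on each step. So we may assume that $\cc$ is constant on the steps. Every step on which $\cc>0$ occurs in a box of steps contained in $\cF_\cc$, as otherwise $\cc$ could be lowered there. Uniform measures on these boxes show that $\deg_\cc$ is bounded away from $0$.

Let $f\in L^2$ be feasible with $\int f\le0$, and let $f'$ be its stepwise essential infimum. By the previous paragraph, $f'$ is finite and feasible. For small $\eta>0$, the function $\min(1,\cc+\eta f')$ is a cover of size at most $\|\cc\|$, so it equals $\cc$. This forces $f'\ge0$, and hence $f=0$.
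\end{proof}

Once the zero pattern of a step graphon is fixed, its stepwise constant covers form a polytope. Thus the optimal cover is unique, and hence stable, unless the vector of step measures lies on one of finitely many hyperplanes.

For $F=K_2$ and $\cc\equiv\frac12$, unbounded barriers bring nothing new either. If $f$ is a barrier, then so is $\one_{f>t}-\one_{f<-t}$ for some $t>0$, because these functions are feasible and their integral over $t$ is $f$. Such three-valued barriers correspond to the peninsulae of \cite{GHP}. Triangles behave differently.

\begin{prop}\label{prop:example}
There is a graphon $W$ such that, for $F=K_3$, the constant $\frac13$ is the only optimal cover, \ref{S1} holds, and $\Gamma$ consists of constants, but $\G(n,W)$ has a $K_3$-factor with probability at most $\frac12+o(1)$.
\end{prop}
\begin{proof}
Define a graph on the pairs $(j,i)$, where $j\ge0$ is the \emph{level} and $i\in[4]$. Level $0$ spans $K_4$. Each level $j\ge1$ spans the two edges $(j,1)(j,2)$ and $(j,3)(j,4)$. For $j\ge1$, join $v=(j,i)$ to $(j-1,1)$ and $(j-1,2)$ if $i$ is odd, and to $(j-1,3)$ and $(j-1,4)$ if $i$ is even. This creates a triangle $T_v$. The only other triangles are the four in level $0$.

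Put $w_0=0$, put $w_j=C/j!$ for $j\ge1$, and let $a_j=w_j+2w_{j+1}$. Choose $C$ so that $\sum_j4a_j=1$. Let $W$ be the $\{0,1\}$-valued graphon in which each vertex of level $j$ becomes a step of measure $a_j$. For an integrable $f$ that is constant on the steps, writing $f(T_v)$ for its sum over $T_v$, we have
\begin{equation}\label{eq:example}
\int f=\sum_{j\ge1}\sum_{i\in[4]}w_j\,f(T_{(j,i)})\;.
\end{equation}

Uniform measures show that $\deg_{K_3}\ge a_0$ on level $0$ and $\deg_{K_3}\ge a_{j-1}$ on level $j\ge1$. Given a small $\alpha$, let $j$ be least with $a_j\le\alpha$. The points of degree at most $\alpha$ have measure at most $4\sum_{i>j}a_i=o(a_j)$, which gives \ref{S1}. Every $g\in\Gamma$ is constant on the steps. The triangles of level $0$ force it to have a single value $t$ on that level, with $3t=0$. By induction, $g=t$ on all levels.

Suppose that $\cc'$ is a cover of size at most $\frac13$, and let $f$ be the stepwise essential infimum of $\cc'-\frac13$. By \eqref{eq:example}, we have $f=\cc'-\frac13$ almost everywhere and $f(T_v)=0$ for all $v$. So the sums $s_j$ of $f$ over the four vertices of level $j$ satisfy $s_j=-2s_{j-1}$. As $f$ is bounded, $s_0=0$. The sums of $f$ over the triangles of level $0$ are nonnegative and add up to $3s_0$, so they all vanish. Hence $f=0$ on level $0$, and then on all levels.

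Finally, let $f=(-2)^j$ on level $j$. Then $f\in L^2$, its sum over each triangle is nonnegative, and $\int f=0$ by \eqref{eq:example}. By the central limit theorem, $\sum_vf(X_v)<0$ with probability $\frac12+o(1)$. In that event there is no $K_3$-factor.
\end{proof}

Stability says nothing about $\Gamma$ directly, but it limits the divisibility obstacles all the same.

\begin{prop}\label{prop:finite}
If $\cc$ is stable, then $\Gamma$ is finite, and $|\Gamma|\cdot\cc$ is integer-valued almost everywhere.
\end{prop}

Proposition~\ref{prop:finite} is proved in Section~\ref{ssec:finite}.

\subsection{Stable covers and convergence}
Let $n$ run through an infinite subset of $\N$. Suppose that $G_n$ is a graph on $[n]$ and that $\cc_n$ is a cover of $G_n$. We write $(G_n,\cc_n)\to(W,\cc)$ if $\|W_{G_n}-W\|_\square\to0$ and $\nu(\cc_n\ne\cc)\to0$.

The limit cannot see a small set of vertices that is hard to cover, so an exact statement must account for such sets. For $\delta>0$, define the \emph{local loss} by
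\begin{equation}\label{eq:loc}
\loc_\delta(G_n,\cc_n)=\max_{|B|\le\delta n}\ \min_{\cT}\Bigl(\sum_{H\in\cT}\bigl(\cc_n(H)-1\bigr)+\sum_{v\in B\setminus V(\cT)}\cc_n(v)\Bigr)\;,
\end{equation}
where $B\subset[n]$ and $\cT$ ranges over the $F$-tilings in $G_n$. The transference theorem says that, apart from a bounded amount, all the loss is local.

\begin{thm}\label{thm:transfer}
Suppose that $\cc$ is a stable cover of $W$, that $(G_n,\cc_n)\to(W,\cc)$, and that $\delta>0$. Then for all large $n$,
\[
0\le\|\cc_n\|-\loc_\delta(G_n,\cc_n)-\til(F,G_n)<|\Gamma|\cdot\|\cc\|_\infty\;.
\]
\end{thm}

Theorem~\ref{thm:transfer} is proved in Section~\ref{ssec:transfer}. The constant $1/k$ is a cover of every graph, so for this cover only convergence in the cut-distance is needed. If in addition $\Gamma$ consists of constants, then $|\Gamma|=k$ and the right-hand side equals $1$. We get the following.

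\begin{cor}\label{cor:transfer}
Suppose that the constant $1/k$ is a stable cover of $W$ whose divisibility group consists of constants. Suppose that $\delta>0$ and that graphs $G_n$ of growing orders converge to $W$ in the cut-distance. Let $d_n$ be the least integer such that every set of at most $\delta v(G_n)$ vertices can be covered by an $F$-tiling in $G_n$ with at most $d_n$ exceptions. Then for all large $n$,
\[
\til(F,G_n)=\left\lfloor\frac{v(G_n)-d_n}{k}\right\rfloor\;.
\]
\end{cor}

\section{Proofs}\label{sec:proofs}

Section~\ref{ssec:degrees} gives a probabilistic meaning to $\deg_\cc$. In Section~\ref{ssec:robust} we use it to compare the two tails of a feasible function. This comparison is the key step. It shows that \ref{S2} survives the deletion of a small part of the graphon, and in Section~\ref{ssec:finite} it shows that $\Gamma$ is finite. Sections~\ref{ssec:classes} and~\ref{ssec:transfer} then deal with finite graphs. The plan of covering the vertices of low degree first, using weak* limits for the bulk, and finishing by absorption also underlies \cite{GHP}.

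\subsection{Degrees and covering times}\label{ssec:degrees}
Let $p_m(x)$ be the probability that a vertex of $\G(m+1,W)$ whose type is set to be $x$ lies in a piece. Define the Borel function
\[
M(x)=\min\{m\ge1:p_m(x)\ge\tfrac12\}\in\N\cup\{\infty\}\;.
\]

\begin{lem}\label{lem:degree}
For every $x\in\Omega$ we have $\frac1{2kM(x)}\le\deg_\cc(x)\le\frac{3k^2}{M(x)}$.
\end{lem}
\begin{proof}
On $\Omega_0$ we have $M=\deg_\cc=1$, so let $x\notin\Omega_0$. We call the vertex of type $x$ the root, and write $W_I(\by_I)$ for the integrand in \eqref{eq:spread}.

Suppose that $m=M(x)$ is finite. For some $r$, with probability at least $\frac1{2k}$ the root has position $r$ in a tight copy in $\G(m+1,W)$. Condition on this event, take the lexicographically first such copy, and let $\varphi$ be the law of the types of its other vertices. A union bound over the choices of the vertices in the positions $I$ gives $\varphi(\by_I\in A)\le2k\,m^{|I|}\int_AW_I$. So \eqref{eq:spread} holds with $d=\frac1{2km}$.

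Conversely, suppose that \eqref{eq:spread} holds for $d$, $r$ and $\varphi$. Then $d\le1$. Let $\psi$ be a density of $\varphi$ that vanishes unless $x\oplus_r\by\in\cF_\cc$. Its marginals satisfy $\psi_I\le d^{-|I|}W_I$ almost everywhere. Put $s=\lceil2k/d\rceil$. Besides the root, sample a group of $s$ vertices for each position in $[k]\setminus\{r\}$. For a transversal $\mathbf v$ of the groups, with types $\by$, let $Y_{\mathbf v}=\psi(\by)/W^{\otimes F}(x\oplus_r\by)$ if $\mathbf v$ and the root form a copy of $F$ in the prescribed positions, and let $Y_{\mathbf v}=0$ otherwise. Then $\EE Y_{\mathbf v}=1$. If $\mathbf v$ and $\mathbf v'$ agree exactly in the positions $I$, then the two potential copies share exactly the edges of $F[I\cup\{r\}]$. Hence, with $0/0=0$,
\[
\EE[Y_{\mathbf v}Y_{\mathbf v'}]=\int\frac{\psi_I^2}{W_I}\le d^{-|I|}\;.
\]
The average $Y$ of the variables $Y_{\mathbf v}$ thus satisfies $\EE Y^2\le\sum_I(sd)^{-|I|}\le(1+\frac1{2k})^{k-1}<2$. So $\PP[Y>0]>\frac12$, and $M(x)\le(k-1)s\le3k^2/d$.
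\end{proof}

Put $\theta(s)=\sup_{t\ge s}t\cdot\nu(M\ge t)$. By Lemma~\ref{lem:degree},
\begin{equation}\label{eq:theta}
\text{\ref{S1} holds if and only if $\theta(s)\to0$ as $s\to\infty$.}
\end{equation}
In that case $\theta$ is bounded on $(0,\infty)$ and $M$ is finite almost everywhere.

\begin{lem}\label{lem:escape}
Suppose that $Z\subset\Omega\setminus\Omega_0$ and $S\subset\Omega$. Suppose that for each $r$, almost every $\bx\in\cF_\cc$ with $x_r\in Z$ has $x_j\in S$ for some $j\ne r$. Then $M\ge\frac1{2\nu(S)}$ almost everywhere on $Z$.
\end{lem}
\begin{proof}
By Fubini's theorem, for almost every $x\in Z$, a piece containing a vertex of type $x$ almost surely contains another vertex with type in $S$. Thus $p_m(x)\le m\nu(S)$ for all $m$.
\end{proof}

\subsection{Robustness of the space condition}\label{ssec:robust}
For the rest of Section~\ref{sec:proofs}, we assume that $\cc$ is stable.

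For $L\in[1,\infty]$, a function $w:\Omega\to[0,1]$ is \emph{$L$-admissible} if $\int(1-w)\le\frac1{8L}$ and $M\le L$ almost everywhere on $\{w>0\}$. In particular, $w\equiv1$ is $\infty$-admissible. Let $\nu_w$ be the measure with density $w$. We call $f:\Omega\to\R$ \emph{$w$-feasible} if the inequalities defining feasibility hold almost everywhere with respect to $\nu_w$ and $\nu_w^k$. Put $\omega(p)=8\theta(\frac1{8p})$ and $\omega(0)=0$. This function is bounded and nondecreasing, and it tends to $0$ as $p\searrow0$.

\begin{lem}\label{lem:tail}
Suppose that $w$ is $L$-admissible, $f$ is $w$-feasible, and $t>0$. Let $p=\nu_w(f>t)$. Then $\nu_w(f<-kt)\le\omega(p)\,p$. Consequently,
\begin{equation}\label{eq:tail}
\int_{kt}^\infty\nu_w(f<-s)\,\mathrm ds\le k\,\omega(p)\int_t^\infty\nu_w(f>s)\,\mathrm ds\;.
\end{equation}
\end{lem}
\begin{proof}
Let $Z=\{w>0,\ f<-kt\}$ and $S=\{f>t\}\cup\{w<\frac12\}$. Then $Z\cap\Omega_0$ is null, and $\nu(S)\le2p+\frac1{4L}$. A tuple with one coordinate in $Z$ and all the others outside $S$ lies in $\{w>0\}^k$ and has a negative $f$-sum. So Lemma~\ref{lem:escape} applies, and almost everywhere on $Z$ we have $\frac12\le M\nu(S)\le2pM+\frac14$. If $p=0$, then $Z$ is null. Otherwise $\nu(Z)\le\nu(M\ge\frac1{8p})\le\omega(p)p$. To get \eqref{eq:tail}, apply this bound at every $s\ge t$ and integrate.
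\end{proof}

\begin{lem}\label{lem:L1}
Every nonzero feasible $f\in L^1(\Omega)$ satisfies $\int f>0$.
\end{lem}
\begin{proof}
Suppose that $\int f\le0$. Put $P(t)=\int_t^\infty\nu(f>s)\,\mathrm ds$ and $N(t)=\int_t^\infty\nu(f<-s)\,\mathrm ds$. For $t>0$, let $f_t$ be the truncation of $f$ to the interval $[-t,kt]$. This function is feasible: a tuple with a coordinate where $f\ge kt$ has a positive $f_t$-sum, and on the coordinates of any other tuple we have $f_t\ge f$. Since $f_t$ is bounded and nonzero, \ref{S2} gives
\[
0<\int f_t=\int f+N(t)-P(kt)\le N(t)-P(kt)\;.
\]
Combining this with \eqref{eq:tail}, we get $P(k^2t)<N(kt)\le k^{-4}P(t)$ for all large $t$. Hence $P(t)$ and $N(t)$ are $O(t^{-2})$, and $\int f^2=2\int_0^\infty(P+N)$ is finite. So $f$ is a space barrier, a contradiction.
\end{proof}

\begin{prop}\label{prop:robust}
There is $L_0$ such that if $L\ge L_0$, $w$ is $L$-admissible, and $f$ is bounded and $w$-feasible, then $\int fw\ge0$.
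\end{prop}
\begin{proof}
Suppose that $w_n$ and $f_n$ are counterexamples for numbers $L_n\to\infty$. Write $\nu_n=\nu_{w_n}$, and note that $\nu_n(\Omega)\to1$. Scale $f_n$ so that $\int|f_n|w_n=1$. Then
\begin{equation}\label{eq:half}
\int f_n^+w_n<\tfrac12<\int f_n^-w_n\;.
\end{equation}
A weak limit of the functions $f_n$ could be zero, so we take limits of their level sets instead. Pass to a subsequence along which $w_n\one_{f_n<q}$ has a weak* limit $h_q$ for every rational $q$, and define
\[
u(x)=\inf\{q\in\mathbb Q:h_q(x)>0\}\;.
\]
We have $\nu(u\le q)\ge\int h_q=\lim_n\nu_n(f_n<q)$. Letting $q$ decrease to a real number $t$, we get
\begin{equation}\label{eq:domination}
\nu(u\le t)\ge\limsup_n\nu_n(f_n\le t)\qquad\text{and}\qquad\nu(u>t)\le\liminf_n\nu_n(f_n>t)\;.
\end{equation}
Fatou's lemma and \eqref{eq:half} give $\int u^+\le\frac12$. In particular, $u<\infty$ almost everywhere.

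Next, we show that $u$ is feasible. For $q\le0$ we have $h_q=0$ almost everywhere on $\Omega_0$, so $u\ge0$ there. If $q_1,\dots,q_k$ are rationals with a negative sum, then $\int_{\cF_\cc}\prod_i(w_n\one_{f_n<q_i})(x_i)=0$. By \eqref{eq:tensor}, also $\int_{\cF_\cc}\prod_ih_{q_i}(x_i)=0$. There are countably many such choices, so $\sum_iu(x_i)\ge0$ almost everywhere on $\cF_\cc$. Lemma~\ref{lem:escape} with $S=\emptyset$ now shows that $\{u=-\infty\}$ is null. Thus $u$ is feasible, and \eqref{eq:tail} with $w\equiv1$ shows that $u^-$ is integrable.

Finally, let $T\ge1$. Since $\nu_n(f_n>T)\le1/T$, \eqref{eq:tail} and \eqref{eq:half} give
\[
\int_0^{kT}\nu_n(f_n\le-s)\,\mathrm ds\ge\tfrac12-k\,\omega(1/T)\;.
\]
By \eqref{eq:domination} and the reverse Fatou lemma, $\int u^-\ge\frac12-k\omega(1/T)$. Letting $T\to\infty$, we get $\int u^-\ge\frac12\ge\int u^+$. This contradicts Lemma~\ref{lem:L1}.
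\end{proof}

\subsection{Proof of Proposition~\ref{prop:finite}}\label{ssec:finite}
We describe $\Gamma$ as the dual of a countable version of the coset group used in \cite{KKM,Han}.

Put $\ell_{r,x}(\by)=(W^{\otimes F}\one_{\cF_\cc})(x\oplus_r\by)$. If $x\notin\Omega_0$ and $M(x)<\infty$, then $\ell_{r,x}$ is nonzero in $L^2$ for some $r$. Hence a fixed countable dense subset of $L^2(\Omega^{[k]\setminus\{r\}})$ contains a function $a$ with $\|\ell_{r,x}-a\|_2<\|a\|_2/3$. Partition these points $x$ according to the first such pair $(r,a)$ and the value of $M(x)$. Add the part $P_0=\Omega_0$, and discard all null parts. We obtain countably many \emph{cells} $P_i$, $i\in J$, which partition almost all of $\Omega$. The function $M$ has a constant value $m_i$ on $P_i$. For $i\ne0$, the pair $(r,a)$ of the cell and the number $\kappa_i=\frac29\|a\|_2^2>0$ satisfy
\begin{equation}\label{eq:kappa}
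\langle\ell_{r,x},\ell_{r,x'}\rangle\ge\kappa_i\qquad\text{for all }x,x'\in P_i\;.
\end{equation}
So any two points of $P_i$ are completed to tuples of $\cF_\cc$ by a common set of $\by$ of positive measure. It follows that $\cc$ is constant on each cell. By Fubini's theorem, it also follows that every $g\in\Gamma$ is almost everywhere constant on each cell.

A \emph{pattern} is a tuple $(i_1,\dots,i_k)\in J^k$ such that $P_{i_1}\times\dots\times P_{i_k}$ meets $\cF_\cc$ in positive measure. If $0\in J$, then the one-element tuple $(0)$ is a pattern too. Consider the free abelian group with basis $(e_i)_{i\in J}$. The \emph{vector} of a pattern is the sum of the elements $e_i$ over its entries. Let $Q$ be the quotient by the subgroup that these vectors generate, and for $x\in P_i$ let $\lambda(x)\in Q$ be the class of $e_i$. By the previous paragraph, $\chi\mapsto\chi\circ\lambda$ is an isomorphism from $\operatorname{Hom}(Q,\R/\Z)$ to $\Gamma$.

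We claim that $Q$ is finitely generated. Choose $s_0>0$ with $2\theta(\frac1{2s_0})<1$. Let $Q'$ be generated by the values of $\lambda$ on finitely many cells of total measure at least $1-s_0$. Put $S=\{\lambda\notin Q'\}$ and $s=\nu(S)\le s_0$. Almost every tuple in $\cF_\cc$ has $\lambda$-sum zero, so it cannot have exactly one coordinate in $S$. If $s>0$, then Lemma~\ref{lem:escape} with $Z=S$ gives $s\le\nu(M\ge\frac1{2s})\le2s\,\theta(\frac1{2s})<s$. Hence $s=0$ and $Q=Q'$.

Suppose that $Q$ is infinite. Then there is a nonzero homomorphism $\chi:Q\to\Z$. The function $f=\chi\circ\lambda$ is nonzero, and both $f$ and $-f$ are feasible. Applying Lemma~\ref{lem:tail} to both, we get $\nu(|f|>kt)\le k^{-3}\nu(|f|>t)$ for all large $t$. So $f\in L^2$, and one of $f$ and $-f$ is a space barrier, a contradiction.

Therefore $Q$ is finite, and $|\Gamma|=|Q|$. The last assertion holds because $\cc$ modulo $1$ belongs to $\Gamma$.\qed

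\subsection{Cells in finite graphs}\label{ssec:classes}
Suppose that $(G_n,\cc_n)\to(W,\cc)$ and that $\lambda_n:[n]\to Q$ are labellings with $\nu(\lambda_n\ne\lambda)\to0$. Such labellings always exist: by the Lebesgue density theorem, we may give each vertex a most common value of $\lambda$ on its interval. A set of vertices is \emph{zero-sum} if its labels add up to $0$. Following the notion of reachability in \cite{LM,Han}, we call $C\subset[n]\setminus\{u,v\}$ a \emph{connector} for $u$ and $v$ if both $C\cup\{u\}$ and $C\cup\{v\}$ split.

\begin{lem}\label{lem:classes}
There are pairwise disjoint sets $V_i=V_i^n\subset[n]$, $i\in J$, such that for each fixed $i$ and each fixed pattern the following hold for large $n$.
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} We have $\nu(V_i\triangle P_i)=o(1)$. On $V_i$, the functions $\cc_n$ and $\lambda_n$ take the values that $\cc$ and $\lambda$ take on $P_i$.
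\item\label{V2} If $i\ne0$, then any two distinct vertices of $V_i$ have $\Theta(n^{2k-1})$ connectors of size $2k-1$, uniformly in the two vertices. If $i=0$, then the empty set is a connector.
\item\label{V3} For every $v\in V_i$ and every set of at most $\frac n{4m_i}$ other vertices, some piece contains $v$ and avoids this set.
\item\label{V4} For the pattern $(i_1,\dots,i_k)$, there are $\Theta(n^k)$ tight copies in $V_{i_1}\times\dots\times V_{i_k}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $U_i$ consist of the vertices that have more than half of their interval in $P_i$ and that have the values of $\cc_n$ and $\lambda_n$ required by \ref{V1}. Then $\nu(U_i\triangle P_i)\to0$. We put $V_0=U_0$, and for $i\ne0$ we obtain $V_i$ by deleting $o(n)$ vertices from $U_i$. Then \ref{V1} holds, and \ref{V4} follows from Lemma~\ref{lem:rooted} with $R=\emptyset$. For $i=0$, properties \ref{V2} and \ref{V3} are trivial. So let $i\ne0$.

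Take $r$ as in \eqref{eq:kappa}. Let $H$ be obtained from $F$ by adding a vertex $r'$ with the same neighbours as $r$. Apply Lemma~\ref{lem:rooted} with $R=\{r,r'\}$, letting $\Phi_n$ and $\Phi$ indicate that both copies of $F$ have weight $1$ under $\cc_n$ and $\cc$, respectively. By \eqref{eq:kappa}, the limit function is at least $\kappa_i$ on $P_i^2$. Hence all but $o(n^2)$ pairs of vertices of $U_i$ are \emph{linked}, in the sense that at least $\kappa_in^{k-1}/2$ tuples of $k-1$ further vertices complete each of the two to a tight copy. Delete the $o(n)$ vertices that are linked to fewer than $\frac23|U_i|$ vertices of $U_i$. For any two remaining vertices $u,v$, at least $\frac13|U_i|$ vertices $z$ are linked to both. A connector for $u$ and $v$ is formed by $z$, a common completion of $u$ and $z$, and a common completion of $z$ and $v$, all chosen disjoint from each other and from $\{u,v\}$. This gives \ref{V2}.

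Let $m=m_i$, and let $p_{m,n}$ be defined as $p_m$ was, but for $(W_{G_n},\cc_n)$. By inclusion--exclusion, the probability that the root lies in a tight copy is a fixed linear combination of functions of the kind considered in Lemma~\ref{lem:rooted}, with $|R|=1$. Since $p_m\ge\frac12$ on $P_i$, only $o(n)$ vertices $v\in U_i$ have $p_{m,n}(v)<\frac13$. Delete them as well. Now sample $m$ independent uniform vertices of $G_n$. With probability at least $\frac34-o(1)$ they are distinct, differ from $v$, and avoid the given set. Since $\frac13+\frac34>1$, \ref{V3} follows.
\end{proof}

An \emph{absorber} for $T\subset[n]$ is a tuple of distinct vertices outside $T$ whose set $A$ of entries has the property that both $A$ and $A\cup T$ split. The next lemma follows the lattice-based absorbing method of Han \cite{Han}.

\begin{lem}\label{lem:absorbers}
For every finite $J_1\subset J$ there are $\gamma>0$ and $s\in\N$ such that, for large $n$, every nonempty zero-sum set $T\subset\bigcup_{i\in J_1}V_i$ with $|T|\le|Q|$ has at least $2\gamma n^s$ absorbers of length $s$.
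\end{lem}
\begin{proof}
There are finitely many possibilities for $a=\sum_i|T\cap V_i|e_i$. Since $a$ vanishes in $Q$, we can fix for each of them an identity $a+\sum_jb_j=\sum_jb'_j$, where the $b_j$ and $b_j'$ are vectors of patterns. Choose pieces $H_j$ and $H'_j$ with these patterns, disjoint from each other and from $T$. Let $U=\bigcup_jH_j$ and $U'=\bigcup_jH'_j$. The identity provides a bijection $\pi:T\cup U\to U'$ that respects the sets $V_i$. For each $v\in T\cup U$, choose a connector $C_v$ for $v$ and $\pi(v)$ as in \ref{V2}, disjoint from $T$ and from all previous choices.

Put $A=U\cup U'\cup\bigcup_vC_v$. Then $A$ is partitioned into the sets $H_j$ and $C_v\cup\{\pi(v)\}$, while $A\cup T$ is partitioned into the sets $H'_j$ and $C_v\cup\{v\}$. So both split. The size of $A$ depends only on $a$. By Lemma~\ref{lem:classes}, each step that selects $t$ vertices has $\Theta(n^t)$ options, of which $O(n^{t-1})$ meet earlier choices. So there are $\Theta(n^{|A|})$ absorbers.

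We make the lengths equal by adding further disjoint pieces. If $0\in J$, we add vertices of $V_0$. Otherwise all the lengths are divisible by $k$, and we add tight copies of a fixed pattern.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transfer}}\label{ssec:transfer}
We prove a more flexible statement, which is also needed for random graphs.

\begin{prop}\label{prop:main}
Suppose that $G_n$, $\cc_n$ and $\lambda_n$ are as in Section~\ref{ssec:classes}, and let $\delta>0$ and $K\ge0$. For large $n$ there is $B\subset[n]$ with $|B|\le\delta n$ such that $\cc_n\le\|\cc\|_\infty$ outside $B$ and the following holds. For every $S\supset B$ with $|S|\le k|B|+K$, there is a set $T\subset[n]\setminus S$ with no nonempty zero-sum subset such that $[n]\setminus(S\cup T)$ splits.
\end{prop}
\begin{proof}
We work at two scales, so that the removal of $S$ cannot destroy the absorbers. Let $\epsilon=\frac1{32k}$. Take $L_1\ge\max(1,L_0)$ with $\theta(L_1)<\epsilon$, where $L_0$ comes from Proposition~\ref{prop:robust}. Choose a finite set $J_1\subset\{i:m_i\le L_1\}$ such that the remaining cells have total measure less than $\epsilon/L_1$. Call $C=\bigcup_{i\in J_1}V_i$ the \emph{core}, and let $\gamma$ and $s$ be given by Lemma~\ref{lem:absorbers}.

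Next, take $L_2\ge\max(L_1,1/\delta,s/\gamma)$. Choose a finite set $J_2$ with $J_1\subset J_2\subset\{i:m_i\le L_2\}$ such that the remaining cells have total measure less than $\epsilon/L_2$. Put $B=[n]\setminus\bigcup_{i\in J_2}V_i$. By \ref{V1}, for large $n$ we have $|B|\le\epsilon n/L_2\le\delta n$, and $\cc_n\le\|\cc\|_\infty$ outside $B$.

\begin{claim*}
Let $\eta>0$. For large $n$, every $R\subset C$ with $|R|\ge(1-\frac1{8L_1})n$ contains disjoint pieces that cover all but at most $\eta n$ of its vertices.
\end{claim*}
\begin{proof}[Proof of Claim]
Suppose that $R_n$ are counterexamples for infinitely many $n$. We may assume that $\one_{R_n}$ converges weak* to a function $w$. By \ref{V1}, $w$ vanishes almost everywhere outside $\bigcup_{i\in J_1}P_i$. Hence $w$ is $L_1$-admissible. The counting lemma and \eqref{eq:tensor} give, for every graph $H$,
\[
\int W_{G_n}^{\otimes H}(\bx)\prod_j\one_{R_n}(x_j)\longrightarrow\int W^{\otimes H}(\bx)\prod_jw(x_j)\;.
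\]
So $G_n[R_n]$ converges to the graphon $W'$ obtained by restricting $W$ to $\{w>0\}$ and using the probability measure $\nu_w/\int w$. If $\cc'$ is a cover of $W'$, then $\cc'-\cc$, extended by zero, is bounded and $w$-feasible. Proposition~\ref{prop:robust} thus gives $\fcov(F,W')\ge\int\cc w/\int w$. By Theorem~\ref{thm:HHP},
\[
\til(F,G_n[R_n])\ge n\int\cc w-o(n)=\sum_{v\in R_n}\cc_n(v)-o(n)\;.
\]
Hence $G_n[R_n]$ has a tiling of loss $o(n)$. By \ref{V1} and Proposition~\ref{prop:finite}, every nonzero term in \eqref{eq:loss} for this tiling is at least $1/|Q|$. So its tight copies and its uncovered vertices of weight $0$ cover all but $o(n)$ vertices of $R_n$, a contradiction.
\end{proof}

Now let $S$ be given. For large $n$ we have $|S|\le2k\epsilon n/L_2\le\gamma n/s$, so at most $\gamma n^s$ tuples of length $s$ meet $S$. Apply Lemma~\ref{lem:select} to the families of absorbers that avoid $S$, with $\beta=\min(\frac\gamma{8s^2},\frac\epsilon{sL_2})$. We obtain disjoint absorbers whose union $A$ avoids $S$ and has at most $\epsilon n/L_2$ vertices. Every nonempty zero-sum subset of the core of size at most $|Q|$ has at least $\gamma\beta n/4$ absorbers among them.

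Next, we cover the vertices outside $S\cup A\cup C$ by disjoint pieces that avoid $S\cup A$. These vertices lie in the sets $V_i$ with $i\in J_2\setminus J_1$. We treat them in nonincreasing order of $m_i$, skipping those that are already covered. The cells $P_j$ with $j\notin J_1$ and $m_j\ge m_i$ have total measure less than $\epsilon/m_i$. This follows from $\theta(L_1)<\epsilon$ if $m_i\ge L_1$, and from the choice of $J_1$ otherwise. So when we reach a vertex of $V_i$, the number of vertices to be avoided is at most
\[
|S|+|A|+\frac{k\epsilon n}{m_i}\le\frac{4k\epsilon n}{m_i}=\frac n{8m_i}\;,
\]
and \ref{V3} supplies the next piece.

At the end, $S$, $A$ and the chosen pieces occupy at most $|S|+|A|+k\epsilon n/L_1\le\frac n{8L_1}$ vertices, and all the other vertices lie in the core. By the Claim, we can cover all but at most $\gamma\beta n/4$ of these other vertices by further disjoint pieces. From what is left, repeatedly remove a minimal nonempty zero-sum set until none remains, and let $T$ be the final set. Each removed set has at most $|Q|$ elements, and there are at most $\gamma\beta n/4$ of them. So we can assign distinct absorbers in $A$ to them. The union of $A$ with the removed sets then splits, as required.
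\end{proof}

We can now prove Theorem~\ref{thm:transfer}. The first inequality follows by substituting a maximum tiling into \eqref{eq:loc} and comparing with \eqref{eq:loss}. For the second, take $B$ from Proposition~\ref{prop:main} with $K=0$, and let $\cT$ attain the minimum in \eqref{eq:loc} for this $B$. We may assume that every copy in $\cT$ meets $B$. Then $S=B\cup V(\cT)$ has at most $k|B|$ vertices. The resulting set $T$ has fewer than $|Q|=|\Gamma|$ vertices, each of weight at most $\|\cc\|_\infty$. Add to $\cT$ the tight copies from a splitting of $[n]\setminus(S\cup T)$. The tiling obtained has loss at most
\[
\loc_\delta(G_n,\cc_n)+(|\Gamma|-1)\|\cc\|_\infty\;.
\]
This proves the second inequality. In the degenerate case $\cc=0$, where $W$ is $F$-free, that inequality is to be read as an equality.\qed

\section{Exact tilings in inhomogeneous random graphs}\label{sec:random}

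In a random graph the local loss disappears, and the bounded error in Theorem~\ref{thm:transfer} can be computed. Suppose that $\cc$ is a cover of $W$ whose divisibility group $\Gamma$ is finite, and let $\widehat\Gamma=\operatorname{Hom}(\Gamma,\R/\Z)$. The types of $\G(n,W)$ almost surely define an element $\sigma_n\in\widehat\Gamma$ by
\[
\sigma_n(g)=\sum_{v=1}^ng(X_v)\;.
\]

\begin{thm}\label{thm:random}
Suppose that $\cc$ is a fractional $F$-cover of an arbitrary graphon $W$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item\label{i} The cover $\cc$ is stable.
\item\label{ii} The group $\Gamma$ is finite, and there is a function $\rho:\widehat\Gamma\to\R$ with $\rho(0)=0$ such that a.a.s.
\begin{equation}\label{eq:exact}
\til(F,\G(n,W))=\sum_{v=1}^n\cc(X_v)-\rho(\sigma_n)\;.
\end{equation}
\end{enumerate}
If they hold, then $\rho$ can be taken as in \eqref{eq:rho} below, and $0<\rho<|\Gamma|$ on $\widehat\Gamma\setminus\{0\}$.
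\end{thm}

The correction $\rho$ is the value of an optimization problem over a finite group. In this respect \eqref{eq:exact} parallels Gomory's theorem on integer programs with large right-hand sides \cite{Gom}. The proof needs two lemmas.

\begin{lem}\label{lem:local}
If \ref{S1} holds, then there is $\delta>0$ such that a.a.s.\ every set of at most $\delta n$ vertices of $\G(n,W)$ can be covered by disjoint pieces.
\end{lem}
\begin{proof}
Given a vertex $v$ and its type, put $m=M(X_v)$, and form $\lfloor(n-1)/m\rfloor$ disjoint blocks of $m$ other vertices. Call a block \emph{good} if its union with $\{v\}$ contains a piece through $v$. The blocks are good independently, each with probability at least $\frac12$. If $m\le n/2$, there are at least $\frac n{2m}$ blocks. By Hoeffding's inequality, fewer than $\frac n{8m}$ of them are good with probability at most $2e^{-n/(16m)}$. This bound is trivially true for $m>n/2$. By \eqref{eq:theta} and dominated convergence,
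\[
n\int_\Omega e^{-n/(16M)}=\int_0^\infty e^{-t}\,n\,\nu\Bigl(M\ge\frac n{16t}\Bigr)\mathrm dt\le\int_0^\infty16te^{-t}\,\theta\Bigl(\frac n{16t}\Bigr)\mathrm dt\longrightarrow0\;.
\]
So a.a.s.\ every vertex $v$ has at least $\frac n{8M(X_v)}$ good blocks.

Choose $\delta$ with $8ek\,\theta(\frac1{8k\delta})\le\frac12$. For $1\le j\le\delta n$, the probability that at least $j$ vertices have $M(X_v)\ge\frac n{8kj}$ is at most
\[
\Bigl(\frac{en}j\,\nu\Bigl(M\ge\frac n{8kj}\Bigr)\Bigr)^j\le\Bigl(8ek\,\theta\Bigl(\frac n{8kj}\Bigr)\Bigr)^j\;.
\]
This is at most $2^{-j}$, and it tends to $0$ for each fixed $j$. Hence a.a.s.\ none of these events occurs.

Now order any set of at most $\delta n$ vertices by nonincreasing $M(X_v)$. Its $j$th vertex has more than $kj$ good blocks, whereas the pieces chosen for the earlier vertices occupy at most $k(j-1)$ vertices. So the set can be covered greedily.
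\end{proof}

\begin{lem}\label{lem:walk}
Suppose that $\Gamma$ is finite. Let $\Gamma_0$ be its subgroup of constants, and let $\Gamma_0^\perp\subset\widehat\Gamma$ consist of the homomorphisms that vanish on $\Gamma_0$. For $n\in k\N$, almost surely $\sigma_n\in\Gamma_0^\perp$, and the law of $\sigma_n$ tends to the uniform distribution on $\Gamma_0^\perp$.
\end{lem}
\begin{proof}
Since $\Gamma$ is finite, $\cF_\cc$ and $\Omega_0$ are not both null. Hence $kg=0$ for all $g\in\Gamma_0$, which gives the first assertion. For $g\notin\Gamma_0$, the Fourier coefficient $\EE e^{2\pi i\sigma_n(g)}=(\int e^{2\pi ig})^n$ tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Suppose first that \ref{i} holds. By Section~\ref{ssec:finite}, $\Gamma$ is finite, and we may identify $\widehat\Gamma$ with $Q$ so that $\sigma_n=\sum_v\lambda(X_v)$. Let $\mathcal P\subset Q\times[0,\infty)$ consist of
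\begin{itemize}
\item the pairs $(\lambda(x),\cc(x))$ that occur for a set of $x\in\Omega$ of positive measure, and
\item the pairs $(\sum_i\lambda(x_i),\sum_i\cc(x_i)-1)$ that occur for a set of $\bx\in\cF$ of positive measure.
\end{itemize}
The set $\mathcal P$ is finite, and its second coordinates are multiples of $1/|Q|$. If $(q,0)\in\mathcal P$, then $q=0$. Define
\begin{equation}\label{eq:rho}
\rho(q)=\min\Bigl\{\sum_{j=1}^ta_j\ :\ t\ge0,\ (q_1,a_1),\dots,(q_t,a_t)\in\mathcal P,\ \sum_{j=1}^tq_j=q\Bigr\}\;.
\end{equation}
Every $q\in Q$ is a sum of values of $\lambda$, and a shortest such sum has fewer than $|Q|$ terms. Thus $\rho(0)=0$, and $0<\rho(q)<|Q|$ for $q\ne0$. Fix a minimizing list for each $q$, and let $K$ be $k$ times the greatest length of these lists.

Almost surely, every vertex and every copy of $F$ in $\G(n,W)$ \emph{realizes} a pair from $\mathcal P$ through its types. In particular, all pieces are zero-sum. The copies and the uncovered vertices of any tiling form a list as in \eqref{eq:rho} for $q=\sigma_n$. So every tiling has loss at least $\rho(\sigma_n)$.

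It remains to find a tiling with this loss. Apply the law of large numbers to the vertices and to $\lfloor n/k\rfloor$ disjoint $k$-tuples. It gives $\eta>0$ such that a.a.s.\ every pair in $\mathcal P$ has at least $\eta n$ disjoint realizations. Take $\delta\le\frac\eta{2k}$ as in Lemma~\ref{lem:local}.

Suppose that \eqref{eq:exact} fails with probability bounded away from $0$ for infinitely many $n$. By Lemma~\ref{lem:sample}, we can choose outcomes $(G_n,\cc_n,\lambda_n)$ for which it fails, which have all the properties above, and which after renumbering converge as in Section~\ref{ssec:classes}. For large $n$, take $B$ from Proposition~\ref{prop:main}. Cover $B$ by disjoint pieces, using at most $k|B|\le\eta n/2$ vertices. Among the other vertices, choose disjoint realizations of the pairs in the minimizing list for $\sigma_n$. Let $S$ be the set of all the vertices used. Then $|S|\le k|B|+K$, and the labels in $S$ add up to $\sigma_n$. Hence $[n]\setminus S$ is zero-sum. Since pieces are zero-sum, the set $T$ given by Proposition~\ref{prop:main} is zero-sum, and therefore empty. So $[n]\setminus S$ splits, and we get a tiling of loss exactly $\rho(\sigma_n)$. This contradiction proves \ref{ii}.

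\medskip
Now suppose that \ref{ii} holds. Since $\rho(0)=0$,
\begin{equation}\label{eq:nofail}
\PP[\sigma_n=0\text{ and $[n]$ does not split}]\longrightarrow0\;.
\end{equation}
By Lemma~\ref{lem:walk}, there are $K\in k\N$ and $\eta>0$ such that $\sigma_K$ takes each value in $\Gamma_0^\perp$ with probability at least $\eta$. Let $n\in k\N$ be large, and let $G'$ be the subgraph of $G\sim\G(n,W)$ induced by $[n-K]$. Every event $\mathcal E$ determined by $G'$ and its types satisfies
\begin{equation}\label{eq:fix}
\PP[\mathcal E\text{ and }\sigma_n=0]\ge\eta\,\PP[\mathcal E]\;.
\end{equation}

Suppose that $f$ is a space barrier. The event $\sum_{v\le n-K}f(X_v)<-n^{1/4}$ has probability at least $\frac12-o(1)$, by the central limit theorem if $\int f=0$ and by the law of large numbers if $\int f<0$. The last $K$ vertices a.a.s.\ contribute less than $n^{1/4}$. By \eqref{eq:fix}, with probability at least $\eta/2-o(1)$ we have $\sigma_n=0$ and $\sum_vf(X_v)<0$. Almost surely every piece has a nonnegative $f$-sum, so this contradicts \eqref{eq:nofail}. Thus \ref{S2} holds.

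Suppose that \ref{S1} fails. We use the second moment method on a small set of types, as is done for isolated vertices in \cite{GKP}. By \eqref{eq:theta}, there are $b\in(0,1]$ and arbitrarily large integers $m$ with $\nu(M>m)\ge b/m$. Take $n\in k\N$ with $m/2\le n\le m$, and take $Z\subset\{M>m\}$ of measure $\frac b{2n}$. If $\sigma_n=0$, let $Y$ be the number of vertices that have type in $Z$ and lie in no piece. Otherwise let $Y=0$.

Given $X_1\in Z$, vertex $1$ lies in no piece of $G'$ with probability at least $\frac12$. Under the same condition, the probability that it lies in a piece of $G$ but in no piece of $G'$ is at most $kK/(n-1)$. Indeed, the vertices $2,\dots,n$ are exchangeable, and a random $K$-subset of them meets a given piece with at most this probability. By \eqref{eq:fix} and symmetry,
\[
\EE Y\ge n\nu(Z)\Bigl(\frac\eta2-\frac{kK}{n-1}\Bigr)\ge\frac{b\eta}5\;.
\]
On the other hand, $Y$ is at most the number of types in $Z$, so $\EE Y^2\le\frac b2+\frac{b^2}4\le1$. Hence $\PP[Y>0]\ge(b\eta/5)^2$, which contradicts \eqref{eq:nofail}.
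\end{proof}

The correction in \eqref{eq:exact} is bounded, and a stable cover is optimal. So the classical central limit theorem identifies the error term in \eqref{eq:HHP}.

\begin{cor}\label{cor:clt}
If $W$ has a stable cover $\cc$, then $\bigl(\til(F,\G(n,W))-n\cdot\til(F,W)\bigr)/\sqrt n$ converges in distribution to a centred normal variable of variance $\int\cc^2-(\int\cc)^2$.
\end{cor}

The only constants that can be stable covers are $0$ and $1/k$. Hence this variance is positive whenever $0<\til(F,W)<1/k$. The constant cover $1/k$ gives the characterization of $F$-factors.

\begin{cor}\label{cor:factor}
Suppose that $F$ is a graph on $k\ge2$ vertices and that $W$ is an arbitrary graphon. Let $n\to\infty$ through multiples of $k$. Then $\G(n,W)$ a.a.s.\ has an $F$-factor if and only if the following three conditions hold.
\begin{enumerate}[label=(\alph*)]
\item\label{a} We have $\nu(\deg_F\le\alpha)=o(\alpha)$ as $\alpha\searrow0$.
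\item\label{b} If $f\in L^2(\Omega)$ is nonzero and $\sum_if(x_i)\ge0$ for almost every $\bx\in\cF$, then $\int f>0$.
\item\label{c} If $g:\Omega\to\R/\Z$ satisfies $\sum_ig(x_i)=0$ for almost every $\bx\in\cF$, then $g$ is almost everywhere constant.
\end{enumerate}
More generally, if \ref{a} and \ref{b} hold, then the probability of an $F$-factor tends to $k/|\Gamma|$.
\end{cor}
\begin{proof}
Conditions \ref{a} and \ref{b} say that $\cc\equiv1/k$ is stable. In that case Theorem~\ref{thm:random} shows that a.a.s.\ there is an $F$-factor precisely when $\sigma_n=0$. By Lemma~\ref{lem:walk}, this has probability tending to $|\Gamma_0|/|\Gamma|=k/|\Gamma|$. The limit equals $1$ under \ref{c}.

Conversely, suppose that there is a.a.s.\ an $F$-factor. Then each $g\in\Gamma$ a.a.s.\ satisfies $\sum_vg(X_v)=0$. So $(\int e^{2\pi ig})^n\to1$, and $g$ is constant. This proves \ref{c}. The set $\cF$ is not null, so $\Gamma$ consists of the $k$ multiples of $1/k$, and $\sigma_n$ just records $n$ modulo $k$. Deleting fewer than $k$ vertices, we see that a.a.s.\ $\til(F,\G(n,W))=\lfloor n/k\rfloor$ as $n\to\infty$ through all integers. Thus \ref{ii} of Theorem~\ref{thm:random} holds, and the cover $1/k$ is stable.
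\end{proof}

\section{A concluding remark: Covers that are not stable}

Theorem~\ref{thm:random} determines exactly when \eqref{eq:exact} holds, but it does not say what replaces this formula for other graphons. By Remark~\ref{rem:slow}, no error bound better than $o(n)$ is valid for all of them. A natural next case is that of several optimal covers. Each of them bounds $\til(F,\G(n,W))$ from above, which suggests that the normal law in Corollary~\ref{cor:clt} should give way to the infimum of a Gaussian process indexed by the optimal covers. We do not know for which graphons this is the case.

\begin{thebibliography}{99}
\bibitem{BCB} M.-A. Belabbas, X. Chen, and T. Ba\c{s}ar. On the $H$-property for step-graphons and edge polytopes. \emph{IEEE Control Syst. Lett.} 6, 2022.
\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan, and J. Park. Thresholds versus fractional expectation-thresholds. \emph{Ann. of Math.} 194, 2021.
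\bibitem{GKP} C. Gacit\'ua Fuentes, M. Kiwi, and M. Pavez-Sign\'e. Graphon hitting times: connectivity and minimum degree. arXiv:2611.33540.
\bibitem{GHP} F. Garbe, J. Hladk\'y, and S. Piga. Hamiltonicity of inhomogeneous random graphs. arXiv:2604.00899.
\bibitem{Gom} R. E. Gomory. On the relation between integer and noninteger solutions to linear programs. \emph{Proc. Natl. Acad. Sci. USA} 53, 1965.
\bibitem{Han} J. Han. Decision problem for perfect matchings in dense $k$-uniform hypergraphs. \emph{Trans. Amer. Math. Soc.} 369, 2017.
\bibitem{HHP} J. Hladk\'y, P. Hu, and D. Piguet. Tilings in graphons. \emph{European J. Combin.} 93, 2021. arXiv:1606.03113.
\bibitem{HV} J. Hladk\'y and G. Viswanathan. Connectivity of inhomogeneous random graphs II. \emph{Random Structures Algorithms} 69, 2026.
\bibitem{KKM} P. Keevash, F. Knox, and R. Mycroft. Polynomial-time perfect matchings in dense hypergraphs. \emph{Adv. Math.} 269, 2015.
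\bibitem{KM} P. Keevash and R. Mycroft. A geometric theory for hypergraph matching. \emph{Mem. Amer. Math. Soc.} 233, 2015.
\bibitem{Lang} R. Lang. Tiling dense hypergraphs. arXiv:2308.12281.
\bibitem{LM} A. Lo and K. Markstr\"om. $F$-factors in hypergraphs via absorption. \emph{Graphs Combin.} 31, 2015.
\bibitem{Lov} L. Lov\'asz. \emph{Large networks and graph limits}. Amer. Math. Soc. Colloq. Publ. 60, 2012.
\bibitem{LS} L. Lov\'asz and B. Szegedy. Limits of dense graph sequences. \emph{J. Combin. Theory Ser. B} 96, 2006.
\bibitem{RRS} V. R\"odl, A. Ruci\'nski, and E. Szemer\'edi. A Dirac-type theorem for 3-uniform hypergraphs. \emph{Combin. Probab. Comput.} 15, 2006.
\bibitem{Tal} M. Talagrand. Are many small sets explicitly small? In \emph{Proceedings of the 42nd ACM Symposium on Theory of Computing}, 2010.
\end{thebibliography}

\end{document}
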